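\documentclass[aps,prd,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Causal completions of $\delta-\delta'$ mirrors and sharp bounds on their Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $\delta-\delta'$ mirror for a massless scalar field in $1+1$ dimensions reflects at arbitrarily high frequencies. It has been proposed to remove this defect by letting the $\delta'$ coupling decay with frequency. We prove that no such modification is causal, whatever the frequency dependence of the two couplings. We then determine all reciprocal, passive, causal point mirrors with finite integrated extinction $\Omega$. Among those that reduce to a given $\delta-\delta'$ mirror at low frequencies, exactly one deviates least from it, and it follows from a local Lagrangian with positive energy. For two mirrors of given extinctions we find the optimal bounds on the Casimir force at every distance and temperature. Identical mirrors never repel with a force above $\hbar\Omega^2/(2\pi c)$, and the constant is sharp. Identical mirrors with $\delta$ coupling $\mu$ can be made to repel if and only if $\Omega>2\mu$. The new model gives the largest possible repulsion between identical mirrors to two orders at short distances, and exactly at all sufficiently large distances.
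\end{abstract}

\maketitle

\section{Introduction}

The attraction between conducting plates predicted by Casimir \cite{Casimir} has a simple counterpart for a real massless scalar field $\Phi$ in $1+1$ dimensions. We set $\hbar=c=k_B=1$ and count repulsion as positive. Two Dirichlet mirrors a distance $q$ apart then feel the force $-\pi/(24q^2)$, while a Dirichlet and a Neumann mirror feel $\pi/(48q^2)$. Lambrecht, Jaekel and Reynaud \cite{LJR} showed that passive causal mirrors have reflection amplitudes of modulus at most one at imaginary frequencies, which confines the zero-temperature force between these two values. These bounds are attained only by perfect mirrors, and they diverge as $q\to0$.

Physical mirrors let high frequencies through \cite{JR}, and so does a $\delta$ potential \cite{Barton}. Its asymmetric extension is the $\delta-\delta'$ mirror \cite{Kurasov,MG},
\begin{equation}
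{\cal L}={\cal L}_0-[\mu\delta(x)+\lambda\delta'(x)]\Phi^2,\qquad
{\cal L}_0=\tfrac12[(\partial_t\Phi)^2-(\partial_x\Phi)^2],
\end{equation}
with $\mu\ge0$ and $\lambda$ real. Its reflection and transmission coefficients are
\begin{equation}
r_\pm=\frac{\pm2\omega\lambda-i\mu}{\omega(1+\lambda^2)+i\mu},\qquad
s=\frac{\omega(1-\lambda^2)}{\omega(1+\lambda^2)+i\mu}.
\label{dd}
\end{equation}
Because $r_+\ne r_-$, two equally oriented copies can repel \cite{MG}, which mirror images cannot do \cite{KK}. The model remains in use for static and dynamical Casimir problems \cite{Rego,Cavero}. For $\lambda\neq0$, however, $|s|$ never exceeds $|1-\lambda^2|/(1+\lambda^2)<1$.

Braga, Silva and Alves \cite{BSA} addressed this problem with an infinite series of time-derivative terms. Its effect is to replace $\lambda$ in Eq.~(\ref{dd}) by $\lambda f(|\omega|)$, their main example being $f=e^{-\beta|\omega|}$. They stated that the resulting mirror is causal, and computed the force from an integral over imaginary frequencies.

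Here we show that this construction, and every other one of the form (\ref{dd}), fails to be causal and transparent at once when $\lambda\not\equiv0$. A third coupling is unavoidable. We classify the mirrors that include it, find the optimal one, and derive sharp limits on the force in terms of the integrated extinction of the mirrors.

Our tools come from the theory of passive systems \cite{Youla,GT,BLG}, which has also been applied to asymmetric acoustic and electromagnetic scatterers \cite{Muhlestein,Quan,Hegde}. Mirrors with internal degrees of freedom or derivative couplings were studied in Refs.~\cite{GBH,Lin,FLM}, and energy-dependent point interactions in Ref.~\cite{Granet}. The force bounds closest to ours are those of Ref.~\cite{LJR} and of Grushin \cite{Grushin}. The latter uses a sum-rule inequality \cite{PS} to limit the repulsion between Chern insulators within a large-distance expansion. Our upper limit on repulsion involves no expansion.

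Section~\ref{cavity} fixes the assumptions and the force formula. Section~\ref{model} contains the obstruction, the classification and the optimal model. The force is analyzed in Sec.~\ref{force}, and Sec.~\ref{final} lists what remains open.

\section{Passive semitransparent cavity}
\label{cavity}

A reciprocal point mirror, referred to its own position, has the scattering matrix
\begin{equation}
S(\omega)=\begin{pmatrix}s&r_+\\ r_-&s\end{pmatrix}.
\end{equation}
It maps the amplitudes arriving from the left and right to those leaving to the right and left. We call the mirror \emph{admissible} if it has the following properties \cite{JR,LJR}.
\begin{enumerate}
\item Reality: $S(-\omega)=S(\omega)^*$.
\item Passivity: $\|S(\omega)\|\le1$ for real $\omega$. The mirror is lossless if $S$ is unitary.
\item Causality: the response vanishes for $t<0$. Given passivity, this means that $S$ is the boundary value of a function analytic in $\Im\omega>0$, with $\|S\|\le1$ there \cite{Youla}.
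\end{enumerate}
We put $\omega=ip$, so that $S$ is analytic for $\Re p>0$ and real for $p>0$.

Two standard facts will be used.
\begin{enumerate}
\item[(i)] A bounded analytic function whose boundary values vanish on a set of positive measure vanishes identically \cite{Duren}.
\item[(ii)] If $X(p)$ is analytic, $\|X\|\le1$, and $X(p_0)e=-e$ for a unit vector $e$ at one interior point $p_0$, then $X(p)e=-e$ for all $p$. Indeed, $e^\dagger Xe\equiv-1$ by the maximum principle, and $|Xe|\le1$.
\end{enumerate}

To quantify transparency, note that $2\Re(1-s)$ is the scattered plus the absorbed fraction of the incident power. The \emph{integrated extinction} is
\begin{equation}
\Omega=\frac2\pi\int_0^\infty\Re[1-s(\omega)]\,\dd\omega=\lim_{p\to+\infty}p\,[1-s(ip)].
\label{Omega}
\end{equation}
The second equality follows from the Poisson formula for $1-s$ and monotone convergence. A $\delta$ mirror has $\Omega=\mu$, while Eq.~(\ref{dd}) with $\lambda\ne0$ gives $\Omega=\infty$.

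Place two admissible mirrors at $x=0$ and $x=q$, and let $\rho(p)=r_+^{(1)}(ip)\,r_-^{(2)}(ip)$. The force, at zero and at positive temperature $T$ respectively, is \cite{JR,GLR,BKMM}
\begin{equation}
F[\rho]=-\frac1\pi\int_0^\infty\frac{p\,\rho(p)}{e^{2pq}-\rho(p)}\,\dd p,\qquad
F[\rho]=-2T{\sum_{n\ge0}}'\frac{p_n\,\rho(p_n)}{e^{2p_nq}-\rho(p_n)},
\label{F}
\end{equation}
with $p_n=2\pi nT$. The $n=0$ term has weight $1/2$ and is understood as the limit $p\to0$. In both cases $F$ decreases when $\rho$ increases pointwise within $[-1,1]$.

\section{Causal $\delta-\delta'$ model}
\label{model}

We first show that dispersion in the couplings cannot make a $\delta-\delta'$ mirror transparent.

\begin{result}\label{R1}
Suppose that an admissible mirror has the form (\ref{dd}) on a set $E$ of real frequencies of positive measure, with arbitrary complex functions $\mu(\omega)$ and $\lambda(\omega)$. Then $\lambda(\omega)$ equals a real constant $\lambda_0$ almost everywhere on $E$, and
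\begin{equation}
|s(\omega)|\le\frac{|1-\lambda_0^2|}{1+\lambda_0^2}
\label{rigid}
\end{equation}
almost everywhere on the whole real axis.
\end{result}

To prove this, exchange the columns of $S$ to obtain a symmetric analytic contraction $R$. On $E$, Eq.~(\ref{dd}) gives
\begin{equation}
I+R=\begin{pmatrix}1+r_+&s\\ s&1+r_-\end{pmatrix}=\frac{\omega\,vv^{\rm T}}{\omega(1+\lambda^2)+i\mu},\qquad
v=\begin{pmatrix}1+\lambda\\1-\lambda\end{pmatrix}\ne0 .
\end{equation}
Thus $\det(I+R)$ vanishes on $E$, and by (i) it vanishes identically. At $p=1$ the matrix $R$ is real, so it has a real unit eigenvector $e$ with eigenvalue $-1$. By (ii), $Re=-e$ at all frequencies. On $E$ this requires $v^{\rm T}e=0$, that is,
\[
\lambda(\omega)(e_1-e_2)=-(e_1+e_2).
\]
The case $e_1=e_2$ would force $e=0$, so $\lambda(\omega)$ is a real constant $\lambda_0$. Let $n=v/|v|$. Since $R$ is symmetric, $R=-ee^{\rm T}+\chi(\omega)nn^{\rm T}$ with $|\chi|\le1$. Hence $s=(1+\chi)n_1n_2$, which gives Eq.~(\ref{rigid}). In circuit language, the $\delta'$ term is an ideal transformer, and we have used the rigidity of its turns ratio.

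The mirrors of Ref.~\cite{BSA} are real and unitary, so they are acausal for every nonconstant $\lambda f$. The passage to imaginary frequencies made there is therefore unjustified, and it changes the answer. Take identical mirrors with $\mu=0$, $f=e^{-\beta|\omega|}$ and small $\lambda$, so that $r_+r_-=-4\lambda^2e^{-2\beta\omega}+O(\lambda^4e^{-4\beta\omega})$ for $\omega>0$. The real-frequency formula \cite{JR} gives
\begin{equation}
\frac1\pi\Re\int_0^\infty\frac{\omega\,r_+r_-\,\dd\omega}{e^{-2i\omega q}-r_+r_-}
=\frac{\lambda^2}{\pi}\frac{q^2-\beta^2}{(q^2+\beta^2)^2}+O(\lambda^4).
\label{real}
\end{equation}
Substituting $|\omega|\to p$ in $f$ and using Eq.~(\ref{F}), as in Ref.~\cite{BSA}, gives instead $\lambda^2/[\pi(q+\beta)^2]+O(\lambda^4)$. The leading terms have opposite signs for $q<\beta$.

We now identify what is missing from Eq.~(\ref{dd}). For a mode $\phi(x)e^{pt}$, write $\av\phi=[\phi(0^+)+\phi(0^-)]/2$ and $\Delta\phi=\phi(0^+)-\phi(0^-)$. Consider the matching conditions
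\begin{equation}
\Delta\phi'=2\hat\mu\av\phi-2\hat\lambda\av{\phi'},\qquad
\Delta\phi=2\hat\lambda\av\phi+2\hat\nu\av{\phi'} .
\label{match}
\end{equation}
The $\delta-\delta'$ mirror is the case $\hat\mu=\mu$, $\hat\lambda=\lambda$, $\hat\nu=0$. With $m_1=\hat\mu/p$ and $m_2=p\hat\nu$, the coefficients are
\begin{equation}
r_\pm=\frac{m_2-m_1\pm2\hat\lambda}{D},\qquad
s=\frac{1-m_1m_2-\hat\lambda^2}{D},\qquad
D=(1+m_1)(1+m_2)+\hat\lambda^2 .
\label{rs}
\end{equation}

\begin{result}\label{R2}
The admissible mirrors with $\Omega<\infty$ are exactly those given by Eq.~(\ref{match}) with
\begin{equation}
\hat\mu=\mu+\int\frac{p^2\,\dd a(u)}{p^2+u^2},\qquad
\hat\nu=\int\frac{\dd b(u)}{p^2+u^2},\qquad
\hat\lambda=\int\frac{u\,\dd c(u)}{p^2+u^2}.
\label{spec}
\end{equation}
Here $\mu\ge0$, and $\left(\begin{smallmatrix}\dd a&\dd c\\ \dd c&\dd b\end{smallmatrix}\right)$ is a finite, real, positive semidefinite matrix measure on $u\ge0$, with $a$ and $c$ having no mass at $u=0$. Moreover,
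\begin{equation}
\Omega=\mu+B,\qquad B=\int(\dd a+\dd b).
\label{sum}
\end{equation}
The mirror is lossless if and only if the measure is singular.
\end{result}

Suppose $\Omega<\infty$. Then $s(ip)\to1$ as $p\to+\infty$, and $s^2+r_\pm^2\le1$ gives $S(ip)\to I$. By (ii), $I+S$ is invertible throughout $\Re p>0$. In the parity basis $(1,\pm1)/\sqrt2$ the scattering matrix is
\begin{equation}
\hat S=\begin{pmatrix}s+r_e&-r_o\\ r_o&s-r_e\end{pmatrix},\qquad
r_e=\frac{r_++r_-}2,\quad r_o=\frac{r_+-r_-}2 .
\end{equation}
Its Cayley transform therefore has the form
\begin{equation}
M(p)=(I-\hat S)(I+\hat S)^{-1}=\begin{pmatrix}m_1&\hat\lambda\\-\hat\lambda&m_2\end{pmatrix},
\end{equation}
and inverting this relation gives Eq.~(\ref{rs}). The sum of the incoming and outgoing amplitude vectors is $\sqrt2(\av\phi,-\av{\phi'}/p)$, and their difference is $(\Delta\phi'/p,-\Delta\phi)/\sqrt2$. Since $M$ maps the first to the second, we obtain Eq.~(\ref{match}).

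The identity
\begin{equation}
I-\hat S^\dagger\hat S=2(I+M^\dagger)^{-1}(M+M^\dagger)(I+M)^{-1}
\label{loss}
\end{equation}
shows that passivity is equivalent to $M+M^\dagger\ge0$. For $p>0$ we thus have $m_1,m_2\ge0$ and $\det M\ge0$. Also $M\to0$ as $p\to+\infty$, and
\begin{equation}
1-s=(m_1+m_2+2\det M)/D,
\label{1-s}
\end{equation}
so $p(m_1+m_2)$ stays bounded.

By the Herglotz theorem \cite{GT}, an analytic $g$ with $\Re g\ge0$ in $\Re p>0$, such that $g\to0$ and $p\Re g$ is bounded as $p\to+\infty$, equals $\int\dd\sigma(u)/(p-iu)$ for a finite positive measure $\sigma$. Applying this to $x^\dagger Mx$ for all $x\in\mathbb C^2$ gives
\begin{equation}
M(p)=\int_{\mathbb R}\frac{\dd A(u)}{p-iu},\qquad \dd A\ge0\ \text{finite}.
\label{herg}
\end{equation}
Reality means $\dd A(-u)=\dd A(u)^*$, and $M_{21}=-M_{12}$ makes $\dd A_{12}$ imaginary. Hence the diagonal entries of $\dd A$ are even, and $\dd A_{12}$ is odd. For $u>0$ set $\dd a=2\dd A_{11}$, $\dd b=2\dd A_{22}$ and $\dd c=2i\dd A_{12}$. The masses of $A_{11}$ and $A_{22}$ at $u=0$ are $\mu$ and $b(\{0\})$. This yields Eq.~(\ref{spec}).

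The total mass $A_0=A(\mathbb R)$ is diagonal, and $pM\to A_0$. Equation~(\ref{1-s}) then gives $\Omega=\operatorname{tr}A_0$, which is Eq.~(\ref{sum}). Conversely, Eq.~(\ref{spec}) defines a matrix (\ref{herg}), and hence an admissible mirror. Finally, the boundary value of $M+M^\dagger$ is almost everywhere $2\pi$ times the density of the absolutely continuous part of $A$ \cite{GT}. With Eq.~(\ref{loss}), this proves the last statement.

These mirrors have local Lagrangians. Consider oscillators $X_k$ at the mirror, with
\begin{equation}
L=\int_{x\ne0}{\cal L}_0\,\dd x-\mu\av\Phi^2+\sum_k\Big[\dot X_k^2-\big(u_kX_k-\alpha_k\av\Phi\big)^2\Big],
\qquad \Delta\Phi=2\sum_k\gamma_kX_k .
\label{Lgen}
\end{equation}
The energy is a sum of squares. Varying the bulk term produces the boundary term $\Delta\Phi'\av{\delta\Phi}+\av{\Phi'}\Delta\delta\Phi$, so the equations at the mirror are
\begin{equation}
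\Delta\phi'=2\mu\av\phi-2\sum_k\alpha_k\big(u_kX_k-\alpha_k\av\phi\big),\qquad
(p^2+u_k^2)X_k=u_k\alpha_k\av\phi+\gamma_k\av{\phi'} .
\end{equation}
Eliminating $X_k$ gives Eqs.~(\ref{match}) and (\ref{spec}), with masses $(a,b,c)=(\alpha_k^2,\gamma_k^2,\alpha_k\gamma_k)$ at $u=u_k$. A positive $2\times2$ matrix is a sum of two matrices of rank at most one. Two oscillators per frequency therefore realize any discrete measure, and a general measure corresponds to a continuum of oscillators.

We call a mirror of Result~\ref{R2} a \emph{completion} of the $\delta-\delta'$ mirror $(\mu,\lambda)$ if their matrices $M$ differ by $O(p)$ as $p\to0^+$. By Eq.~(\ref{spec}), this means that the two values of $\mu$ agree and that
\begin{equation}
\kappa=\int\frac{\dd a}{u^2}<\infty,\qquad \nu=\int\frac{\dd b}{u^2}<\infty,\qquad \lambda=\int\frac{\dd c}{u}.
\end{equation}
Dominated convergence then gives
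\begin{equation}
m_1=\mu/p+\kappa p+o(p),\qquad m_2=\nu p+o(p),\qquad \hat\lambda=\lambda+o(p).
\label{low}
\end{equation}
The time $\tau=\kappa+\nu$ thus measures the leading departure from the $\delta-\delta'$ conditions.

\begin{result}\label{R3}
Let $\lambda\ne0$ and $B=\Omega-\mu>0$. Every completion of $(\mu,\lambda)$ with extinction $\Omega$ satisfies
\begin{equation}
\nu\ge\lambda^2/B,\qquad \tau\ge4\lambda^2/B .
\label{trade}
\end{equation}
Exactly one has $\tau=4\lambda^2/B$. It is lossless, and its Lagrangian is
\begin{equation}
L=\int_{x\ne0}{\cal L}_0\,\dd x-\mu\av\Phi^2+\frac{(\partial_t\Delta\Phi)^2}{2B}-\frac{B}{8\lambda^2}\big(\Delta\Phi-2\lambda\av\Phi\big)^2 .
\label{Lopt}
\end{equation}
\end{result}

Positivity of the measure and the Cauchy--Schwarz inequality give $\lambda^2\le\nu\int\dd a\le\nu B$. This step parallels the bound of Ref.~\cite{PS} on the Hall conductance. In the same way,
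\begin{equation}
2|\lambda|\le\int\frac{\dd a+\dd b}{u}\le\sqrt{B\tau}.
\end{equation}
Equality on the left requires $\dd a=\dd b=\operatorname{sgn}(\lambda)\,\dd c$. Equality on the right requires a single frequency $u$. Hence $a=b=B/2$ and $u=B/(2|\lambda|)$. Inserting these values in Eq.~(\ref{Lgen}) and eliminating $X$ through the constraint gives Eq.~(\ref{Lopt}), which completes the proof.

In the model (\ref{Lopt}), the rigid condition $\Delta\Phi=2\lambda\av\Phi$ has become a spring, and the jump of the field has acquired inertia. With $p=-i\omega$ and $u=B/(2|\lambda|)$, Eq.~(\ref{rs}) becomes
\begin{gather}
r_\pm=\frac{\pm2\lambda u^2p-\mu(p^2+u^2)}{P(p)},\qquad
s=\frac{p\,[p^2+u^2(1-\lambda^2)-\mu B/2]}{P(p)},\label{ropt}\\
P(p)=p^3+\Omega p^2+[u^2(1+\lambda^2)+\mu B/2]\,p+\mu u^2 .\nonumber
\end{gather}
These coefficients are real, unitary and causal in the sense of Sec.~\ref{cavity}. They satisfy $r_\pm\to0$ and $s\to1$ at high frequencies, and they tend to Eq.~(\ref{dd}) as $\Omega\to\infty$. For $\mu=0$,
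\begin{equation}
r_e=0,\qquad |r_o|=\frac{\Omega u}{(p+\Omega/2)^2+u^2}\quad(p>0).
\label{r0}
\end{equation}

\section{Casimir force}
\label{force}

The force between mirrors of the form (\ref{Lopt}) is obtained by inserting Eq.~(\ref{ropt}) into Eq.~(\ref{F}). We now bound the force for all mirrors of Result~\ref{R2}, beginning with two different ones.

\begin{result}\label{R4}
For admissible mirrors with extinctions $0<\Omega_1,\Omega_2<\infty$, and for all $q>0$ and $T\ge0$,
\begin{equation}
F[\rho_*]\le F\le F[-\rho_*],\qquad \rho_*(p)=\frac{\Omega_1\Omega_2}{(p+\Omega_1)(p+\Omega_2)} .
\label{two}
\end{equation}
Both bounds are attained by lossless mirrors.
\end{result}

The proof is a matrix form of Julia's lemma. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{herg}) gives
\[
(\Re p)\,|y^\dagger Mx|^2\le(y^\dagger A_0y)\Re(x^\dagger Mx).
\]
Put $H=(I-\hat S)/2=M(I+M)^{-1}$ and $z=(I+M)x$, so that $Mx=Hz$ and $x=z-Hz$. Then, for all $y$ and $z$,
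\begin{equation}
(\Re p)\,|y^\dagger Hz|^2\le(y^\dagger A_0y)\big[\Re(z^\dagger Hz)-|Hz|^2\big].
\label{julia}
\end{equation}
Take $p>0$, choose $y$ along $Hz$, and use $\|A_0\|\le\Omega$. With $\eta=\Omega/(p+\Omega)$ we get $|Hz|^2\le\eta\Re(z^\dagger Hz)$, which is equivalent to $\|2H-\eta I\|\le\eta$. In the original basis the off-diagonal entries of $2H-\eta I$ are $-r_\pm$. Thus $|r_\pm(ip)|\le\eta$, so $|\rho|\le\rho_*$, and Eq.~(\ref{two}) follows.

The $\delta$ mirror has $r_\pm=-\eta$. The mirror with $\mu=a=c=0$ and $b$ concentrated at $u=0$ has $r_\pm=+\eta$. Pairs of these attain the two bounds.

At $T=0$, Eq.~(\ref{two}) strictly improves the perfect-mirror bounds at every distance. As $q\to0$ it grows only as $(\Omega_1\Omega_2/\pi)\ln(1/q)$. For identical, equally oriented mirrors, even this growth is impossible on the repulsive side.

\begin{result}\label{R5}
Consider two identical, equally oriented mirrors of Result~\ref{R2}.
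\begin{enumerate}
\item[(a)] For all $q>0$ and $T\ge0$,
\begin{equation}
F\le\frac{(\Omega-\mu)^2}{2\pi}\le\frac{\Omega^2}{2\pi}.
\label{ceiling}
\end{equation}
\item[(b)] If $\Omega\le2\mu$, then $F\le0$ for all $q$ and $T$.
\item[(c)] Let $\Omega>2\mu$ and $T=0$. For every $\lambda$ and $q$, some lossless completion of $(\mu,\lambda)$ with extinction $\Omega$ has $F>0$. The supremum of $F$ over these completions and over $q$ is at least $(\Omega-2\mu)^2/(2\pi)$.
\item[(d)] For $\mu=0<\Omega$, and for every $\lambda$ and $T\ge0$, this supremum equals $\Omega^2/(2\pi)$.
\end{enumerate}
\end{result}

For (a), note that $\rho=r_e^2-r_o^2$. Hence
\begin{equation}
-\frac{\rho}{e^{2pq}-\rho}\le\frac{r_o^2}{e^{2pq}+r_o^2}\le r_o^2e^{-2pq}.
\label{odd}
\end{equation}
Write $\dd\sigma=\dd a+\dd b$. Since $D\ge1$ and $2|\dd c|\le\dd\sigma$, the Cauchy--Schwarz inequality gives
\begin{equation}
r_o^2\le4\hat\lambda^2\le B\int\frac{u^2\,\dd\sigma(u)}{(p^2+u^2)^2}.
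\end{equation}
At $T=0$, Eq.~(\ref{ceiling}) follows from $\int_0^\infty pu^2(p^2+u^2)^{-2}\dd p=1/2$.

At $T>0$, the $n=0$ term is nonpositive by Eq.~(\ref{odd}) and $|r_o|\le1$. For the other terms put $w=u/(2\pi T)>0$. Then
\begin{equation}
2T\sum_{n\ge1}\frac{p_nu^2}{(p_n^2+u^2)^2}
=\frac{w^2}{2\pi}\sum_{n\ge1}\frac{2n}{(n^2+w^2)^2}
<\frac{w^2}{2\pi}\sum_{n\ge1}\left[\frac1{n^2-n+w^2}-\frac1{n^2+n+w^2}\right]=\frac1{2\pi}.
\end{equation}
This is Mathieu's inequality with Makai's proof \cite{Makai}, and it completes (a).

For (b), the densities of $a,b,c$ with respect to $\sigma$ obey $(b-a)^2+4c^2\le(a+b)^2$. Therefore
\begin{equation}
Dr_\pm=-\frac\mu p+\int\frac{p(\dd b-\dd a)\pm2u\,\dd c}{p^2+u^2}
\le-\frac\mu p+\int\frac{\dd\sigma}{\sqrt{p^2+u^2}}\le\frac{\Omega-2\mu}{p}.
\end{equation}
If $\Omega\le2\mu$, both reflection coefficients are nonpositive. Thus $\rho\ge0$ and $F\le0$.

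For (c), let $b_0=(\Omega-2\mu)/2$, and fix $u>0$ with $b_0/u\ne\lambda$. For small $\epsilon>0$ put $\lambda'=\lambda-(b_0-\epsilon)/u$. Take three resonances with masses and frequencies $(a,b,c;u)$ equal to
\begin{equation}
(0,\mu,0;\epsilon),\qquad(b_0-\epsilon,\,b_0-\epsilon,\,b_0-\epsilon;\,u),\qquad
(\epsilon,\,\epsilon,\,\epsilon\operatorname{sgn}\lambda';\,\epsilon/|\lambda'|).
\end{equation}
They define a lossless completion of $(\mu,\lambda)$ with extinction $\Omega$. As $\epsilon\to0$ at fixed $p>0$,
\begin{equation}
m_1,m_2\to\frac\mu p+\frac{b_0p}{p^2+u^2},\qquad\hat\lambda\to\frac{b_0u}{p^2+u^2}.
\end{equation}
In the limit, $\rho=-r_o^2<0$. The force converges by dominated convergence, since $|\rho|\le1$, so it is positive for small $\epsilon$.

As $q\to0$, the limiting force tends to $\pi^{-1}\int p\,r_o^2(1+r_o^2)^{-1}\dd p$. Now set $p=uy$ and let $u\to\infty$. Then $ur_o\to2b_0/(1+y^2)$, and Fatou's lemma gives the lower bound $(2b_0)^2/(2\pi)$.

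Part (d) at $T=0$ follows from (a) and (c). At $T>0$ we use the same mirrors. The $n=0$ term vanishes because $\rho(0)\le0$ when $\mu=0$. The remaining sum is a Riemann sum in $y$ with step $2\pi T/u\to0$, and Fatou's lemma gives the same bound.

By contrast, the repulsion between the mirrors (\ref{dd}) with $\lambda\neq0$ diverges as $q^{-2}$. The model of Ref.~\cite{BSA} with $\mu=0$ has $\Omega=2\ln(1+\lambda^2)/(\pi\beta)$, so Eq.~(\ref{ceiling}) would allow only a repulsion of order $\lambda^4$. Both forces found for that model in Sec.~\ref{model} are of order $\lambda^2$, and they violate the bound for $q>\beta$ and small $\lambda$.

From now on $T=0$. To study large distances, suppose that $|\rho|\le1$ and $\rho(p)=\rho_0e^{-2\ell p+o(p)}$ as $p\to0$, with $\rho_0\ne0$. Then
\begin{equation}
F=-\frac{\operatorname{Li}_2(\rho_0)}{4\pi q^2}\left[1-\frac{2\ell}q+o(q^{-1})\right].
\label{far}
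\end{equation}
Indeed, $\rho=\rho_0e^{-2\ell p}$ gives exactly $-\operatorname{Li}_2(\rho_0)/[4\pi(q+\ell)^2]$. For any $\epsilon>0$, a general $\rho$ lies between two such functions, with $\ell$ replaced by $\ell\pm\epsilon$, on some interval $0<p<p_\epsilon$. The rest of the integral is exponentially small in $q$, and monotonicity gives Eq.~(\ref{far}).

For identical completions with $\lambda\ne0$, Eqs.~(\ref{rs}) and (\ref{low}) give
\begin{equation}
\begin{aligned}
\mu=0:&\quad\rho_0=-\frac{4\lambda^2}{(1+\lambda^2)^2},&\quad\ell&=\frac{\tau}{1+\lambda^2};\\
\mu>0:&\quad\rho_0=1,&\quad\ell&=\frac{1+\lambda^2}{\mu}+\nu .
\end{aligned}
\end{equation}
The original $\delta-\delta'$ mirror has $\tau=\nu=0$. By Eq.~(\ref{trade}), every completion therefore weakens its large-distance force. To order $1/q$, the relative loss is at least $8\lambda^2/[(1+\lambda^2)\Omega q]$ for $\mu=0$, and at least $2\lambda^2/(Bq)$ for $\mu>0$. The first value is attained by the model (\ref{Lopt}). The second is approached by a single resonance with $c^2=ab$ and $b\to0$.

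Finally, let $G(q)$ be the supremum of the force between identical, equally oriented mirrors, taken over all admissible mirrors with extinction $\Omega$.

\begin{result}\label{R6}
The largest repulsion satisfies
\begin{align}
G(q)&=\frac{\Omega^2}{2\pi}\Big[1-\pi\sqrt{\Omega q}+o\big(\sqrt{\Omega q}\big)\Big],&&\Omega q\to0,\label{Gs}\\
G(q)&=\frac{\pi}{48q^2}\Big[1-\frac4{\Omega q}+o\Big(\frac1{\Omega q}\Big)\Big],&&\Omega q\to\infty.\label{Gl}
\end{align}
The model (\ref{Lopt}) with $\mu=0$ attains these expansions, for $\lambda=\sqrt{\Omega q}$ and $\lambda=1$ respectively. There is a constant $Q$ such that, whenever $\Omega q\ge Q$, this model attains $G(q)$ exactly for a suitable $\lambda$.
\end{result}

For Eq.~(\ref{Gs}), include the mass $\mu$ at $u=0$ in $\sigma$, so that $\dd\sigma/\Omega$ is a probability measure. We have
\[
D^2\ge1+2(m_1+m_2)=\int\frac{\dd\sigma}{\Omega}\Big(1+\frac{2\Omega p}{p^2+u^2}\Big),\qquad
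2|\hat\lambda|\le\int\frac{\dd\sigma}{\Omega}\,\frac{\Omega u}{p^2+u^2}.
\]
The Cauchy--Schwarz inequality, with the first integrand as weight, yields
\begin{equation}
r_o^2\le\int\frac{\dd\sigma}\Omega\,\frac{\Omega^2u^2}{(p^2+u^2)(p^2+2\Omega p+u^2)} .
\end{equation}
Put $\epsilon_1=\Omega/u$ and $\epsilon_2=qu$. By Eq.~(\ref{odd}), $G\le(\Omega^2/\pi)\sup_{u>0}K(\epsilon_1,\epsilon_2)$, where
\begin{equation}
K=\int_0^\infty\frac{y\,e^{-2\epsilon_2y}\,\dd y}{(1+y^2)(1+2\epsilon_1y+y^2)}
=\frac12-\frac\pi8\epsilon_1-\frac\pi2\epsilon_2+o(\epsilon_1+\epsilon_2).
\label{K}
\end{equation}
The expansion follows by differentiating under the integral, using $\int_0^\infty y^2(1+y^2)^{-3}\dd y=\pi/16$ and $\int_0^\infty y^2(1+y^2)^{-2}\dd y=\pi/4$.

Since $K$ strictly decreases in each argument, only small $\epsilon_1,\epsilon_2$ matter as $\epsilon_1\epsilon_2=\Omega q\to0$. The minimum of $\pi\epsilon_1/8+\pi\epsilon_2/2$ is $(\pi/2)\sqrt{\Omega q}$, reached at $\epsilon_1=2\sqrt{\Omega q}$. This proves the upper bound in Eq.~(\ref{Gs}).

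For the lower bound, the mirror (\ref{r0}) has $|r_o|\le\epsilon_1$, and hence
\begin{equation}
F\ge\frac{\Omega^2}{\pi(1+\epsilon_1^2)}\int_0^\infty\frac{y\,e^{-2\epsilon_2y}\,\dd y}{[1+(y+\epsilon_1/2)^2]^2}.
\end{equation}
This integral has the same first-order expansion as $K$. Choosing $\lambda=\epsilon_1/2=\sqrt{\Omega q}$ completes the proof of Eq.~(\ref{Gs}).

For large distances we scale to $\Omega=2$. Take $y=z=(1,i)/\sqrt2$ in Eq.~(\ref{julia}), so that $y^\dagger A_0y=1$. The function $h=z^\dagger Hz=(1-s+ir_o)/2$ is not identically zero, so by the maximum principle it has no zeros. Using $|Hz|\ge|h|$, we find
\begin{equation}
1/h=1+p+k(p),\qquad\Re k\ge0 .
\end{equation}
For $p>0$ write $k=\xi+i\zeta$. Then $|r_o|=1/W$, where
\begin{equation}
W(k)=\frac{(1+p+\xi)^2+\zeta^2}{2|\zeta|}\ge1+p,
\end{equation}
and Eq.~(\ref{odd}) gives
\begin{equation}
F\le J[k]=\frac1\pi\int_0^\infty p\,\psi(W)\,\dd p,\qquad\psi(W)=\frac1{1+e^{2pq}W^2}.
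\end{equation}
For constant $k=iu$, $J[iu]$ is exactly the force for the mirror (\ref{r0}). Both the bound $W=1+p$ and the choice $k=i$, that is, $\lambda=1$, have $\rho_0=-1$ and $\ell=1$. Equation~(\ref{far}) therefore proves Eq.~(\ref{Gl}).

It remains to prove exact optimality. The function $J[iu]$ is continuous and tends to zero as $u\to0$ and as $u\to\infty$, so it has a maximum. Suppose that, along a sequence $q\to\infty$, there are functions $k$ with $J[k]>\max_uJ[iu]$. Put $\epsilon=1/q$.

The functions $k(\epsilon p)$ take values in a half-plane, so they form a normal family. Since $q^2J[k]\ge q^2J[i]\to\pi/48$, dominated convergence forces $W=1$ almost everywhere for any limit function. That limit is therefore the constant $i$ or $-i$. Hence $\xi_1=\xi(\epsilon)\to0$ and $u=|\zeta(\epsilon)|\to1$.

Let $\Lambda=\max(p/\epsilon,\epsilon/p)$. The Schwarz--Pick lemma gives $\xi(p)\ge\xi_1/\Lambda$ and $|\zeta(p)-\zeta(\epsilon)|\le\xi_1\Lambda$. The function $W$ is jointly convex in $(\xi,|\zeta|)$, so its tangent plane at $(0,u)$ gives
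\begin{equation}
W(k)-W(iu)\ge\frac{(1+p)\,\xi_1}{u\Lambda}-\xi_1\Lambda\,\frac{|u^2-(1+p)^2|}{2u^2}.
\label{tangent}
\end{equation}
On $\epsilon\le p\le2\epsilon$, the right side is eventually at least $\xi_1/4$, and both values of $W$ tend uniformly to $1$. This interval contributes at most $-C_1\xi_1\epsilon^2$ to $J[k]-J[iu]$, with a constant $C_1>0$.

Elsewhere we use $-2e^{-2pq}\le\psi'(W)\le0$ for $W\ge1$, and keep only the second term of Eq.~(\ref{tangent}). The contribution is then at most $C_2\xi_1\epsilon^2(|u-1|+\epsilon)$, with another constant $C_2$. Since $|u-1|+\epsilon\to0$, eventually $J[k]\le J[iu]$. This contradiction completes the proof.

\section{Final remarks}
\label{final}

Transparency cannot be given to a $\delta-\delta'$ mirror by making its two couplings dispersive, because causality and passivity hold $\lambda$ constant. The third coupling $\hat\nu$ in Eq.~(\ref{match}) must be present, and Eq.~(\ref{trade}) says how large it must be. The Lagrangian (\ref{Lopt}) meets all the requirements posed in Ref.~\cite{BSA} with one extra parameter and only first time derivatives. Among all completions with the same extinction, it departs least from the original mirror at low frequencies.

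The same classification gives the optimal force bounds (\ref{two}), the sharp limit $\Omega^2/(2\pi)$ on repulsion between identical mirrors, and the threshold $\Omega=2\mu$ for such repulsion to be possible.

Some questions remain open. We have not computed the constant $Q$, nor determined $G(q)$ exactly for $\Omega q<Q$. For $0<2\mu<\Omega$, we have only located the largest zero-temperature repulsion between $(\Omega-2\mu)^2/(2\pi)$ and $(\Omega-\mu)^2/(2\pi)$. All results concern reciprocal point mirrors in $1+1$ dimensions.

\end{document}
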